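\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defini}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\mv}{\textup{MV}}
\DeclareMathOperator{\rk}{rank}

\title{Genus and Finiteness of Toric Complete Intersection Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_{n-1}$ be a nondegenerate system of Laurent polynomials in $n$ variables. Formulas of Khovanskii and of Steffens and Theobald compute the genus of its solution curve from the Newton polytopes. We treat the inverse problem, without restriction on $n$ or on the dimensions of the polytopes. Three explicit eliminations, none of which changes the curve, take every system of genus $g\geq 1$ to a system in at most $10g^3$ variables whose Newton polytopes belong to a finite list. Hence the toric complete intersection curves of a given genus form finitely many families, all codimensions taken together. We also determine all systems of genus zero and extend Scott's inequality for lattice polygons to mixed volumes.
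\end{abstract}

\maketitle

\section{Introduction}

A sufficiently general system of $n-1$ Laurent polynomials in $n$ variables defines a curve whose genus $g$ depends only on the Newton polytopes $P_1,\dots,P_{n-1}$. Khovanskii \cite{Kh78} expressed $g$ by lattice points in Minkowski sums. Steffens and Theobald \cite{ST} arrived at the expression
\begin{equation}\label{eq:ST}
2g-2=\mv_n\Bigl(P_1,\dots,P_{n-1},\sum_i P_i\Bigr)-\sum_v \mv'_{n-1}\bigl((P_1)^v,\dots,(P_{n-1})^v\bigr)
\end{equation}
by counting vertices and rays of a tropical curve, and they matched the two formulas by a mixed Ehrhart theory. It is natural to ask for the converse: which systems have a given genus?

For $n=2$ the answer is classical. A polygon of genus zero has lattice width one or is twice a unimodular triangle. In positive genus, Scott's inequality \cite{Scott} bounds the normalized area by $4g+5$, and there are finitely many polygons of each genus. This finiteness underlies the study of the moduli of nondegenerate curves by Castryck and Voight \cite{CV}.

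For larger $n$, Batyrev and Nill \cite{BN} settled genus zero when all $P_i$ coincide. Balletti and Borger \cite{BB} described genus zero for full-dimensional $P_i$, up to finitely many exceptions in each dimension. Treutlein \cite{Tr} extended Scott's inequality to single polytopes of degree two. For arbitrary polytopes, the closest result is the classification of square systems with one solution by Esterov and Gusev \cite{EG}. The general problem has a feature which is absent in the plane: the genus does not bound $n$. New variables can be attached by linear equations and then be used in the other equations, so that the system no longer has a triangular shape.

Our main result (Theorem \ref{th:main}) says that linear algebra accounts for all of this freedom. We describe three eliminations which preserve the curve and show that, for each genus, only finitely many tuples of Newton polytopes remain when none of them applies. For $g\geq1$ these tuples have $n\leq 10g^3$. In particular the toric complete intersections of all codimensions form a constructible subset of the moduli space of curves (Corollary \ref{cor:moduli}).

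Two steps of the proof are of independent interest. One is a complete description of the systems of genus zero (Theorem \ref{th:rational}). The other is a mixed version of Scott's inequality, with the same constant in every dimension (Theorem \ref{th:Scott}). It implies that a toric complete intersection of genus one always has a divisor of degree at most four over its field of coefficients (Corollary \ref{cor:index}).

Some of the methods have predecessors. The use of projections with empty Fine interior is adapted from Batyrev's work on hypersurfaces \cite{Ba}. Our count of linear terms is analogous to the codimension bound for weighted complete intersections in \cite{CCC}. For the relation between Scott's inequality and curves on surfaces see \cite{HS,Ha}. The third elimination is a simple kind of unprojection \cite{PR}, and reductions of a similar spirit were used in \cite{GH} for Calabi--Yau threefolds in products of projective spaces.

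Section \ref{se:prelim} fixes notation and collects the facts we need on nondegenerate systems and lattice polytopes. The eliminations are introduced in Section \ref{se:elim}. In Section \ref{se:main} we state the finiteness theorem and prove it, first in genus zero and then in positive genus.

\section{Preliminaries}\label{se:prelim}

\subsection{Nondegenerate systems}
We work over $\C$ and refer to \cite{CLS} for toric varieties. Let $M$ be a lattice of rank $n\geq1$ with dual lattice $N$ and torus $T=\operatorname{Hom}(M,\C^*)$. The monomial with exponent $u\in M$ is written $t^u$. Let $f=(f_1,\dots,f_{n-1})$ be Laurent polynomials with Newton polytopes $P_1,\dots,P_{n-1}$. Tuples of polytopes are considered up to lattice isomorphisms and separate translations of their members.

For $J\subset[n-1]$ put $P_J=\sum_{j\in J}P_j$, let $M_J\subset M$ be the saturated sublattice parallel to $P_J$, and set
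\[
\delta(J)=\dim P_J-|J|,\qquad P=P_{[n-1]} .
\]
The tuple is \emph{essential} if $\delta(J)\geq1$ for all $J\neq\emptyset$. This is no real restriction. If $\delta(J)\leq0$, then general equations $f_j$, $j\in J$, have finitely many solutions in the torus of $M_J$, and inserting one of them lowers the number of variables.

Let $Z$ be a smooth projective toric variety whose fan refines the normal fan of $P$. Each $f_i$ is a section of a basepoint-free line bundle $L_i$ on $Z$. The system is \emph{nondegenerate} if its zero scheme in $Z$ is smooth of codimension $n-1$ and transversal to all orbits. This does not depend on $Z$ and holds on a dense Zariski open set of coefficients \cite{Kh77}. A \emph{curve system} is a nondegenerate system with essential Newton polytopes. The empty system with $n=1$ is allowed.

Write $B^+(Q)$ for the number of lattice points in the relative interior of a lattice polytope $Q$. If $Q$ defines a basepoint-free line bundle $L_Q$ on $Z$, then by \cite[Theorem 9.2.7]{CLS}
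\begin{equation}\label{eq:vanish}
h^q(Z,L_Q^{-1})=\begin{cases}B^+(Q)&\text{if } q=\dim Q,\\0&\text{otherwise.}\end{cases}
\end{equation}
For the zero scheme $X\subset Z$ of any number of general equations, the Koszul complex therefore gives Khovanskii's formula \cite{Kh78}
\begin{equation}\label{eq:chi}
\chi(\OO_X)=1+\sum_{J\neq\emptyset}(-1)^{\delta(J)}B^+(P_J).
\end{equation}
If all $\delta(J)\geq1$ it also gives $h^0(\OO_X)=1$. In that case the zero scheme is connected for \emph{all} coefficients, by Stein factorization of the universal family, whose total space is a vector bundle over $Z$.

Thus a curve system defines a smooth connected projective curve $C$. Its genus $g$ depends only on the polytopes. For $u\neq0$ the function $t^u$ has degree $\mv_n(P_1,\dots,P_{n-1},[0,u])$ on $C$, and this number is positive because the tuple is essential.

The points of $C\setminus T$ are the \emph{punctures}. A puncture has \emph{type} $v\in N$ if each $t^u$ has order $\langle u,v\rangle$ there. The types which occur are called the \emph{rays} of the system. They are primitive and form a finite set $V$ which spans $N_\R$. The number of punctures of type $v$ is
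\[
\mu_v=\mv'_{n-1}\bigl((P_1)^v,\dots,(P_{n-1})^v\bigr),
\]
where $(P_i)^v$ is the face on which $v$ is minimal and the mixed volume is taken in the lattice $v^\perp$. We have $\sum_v\mu_vv=0$.

For a polytope $Q$, a point $p\in Q$ and $v\in N$ put
\[
\ell_v(p)=\langle p,v\rangle-\min\nolimits_Q\langle\,\cdot\,,v\rangle .
\]
The polytope will be clear from the context. If $p=\sum p_i\in P$ with $p_i\in P_i$, then $\ell_v(p)=\sum_i\ell_v(p_i)$. The degree of $L_i$ on $C$ is
\begin{equation}\label{eq:deg}
d_i=\mv_n(P_1,\dots,P_{n-1},P_i)=\sum_{v\in V}\mu_v\,\ell_v(p_i)>0 .
\end{equation}
By adjunction, \eqref{eq:ST} holds for every curve system. It takes the form
\begin{equation}\label{eq:genus}
2g-2=\sum_i d_i-\sum_{v\in V}\mu_v=\sum_{v\in V}\mu_v\bigl(\ell_v(p)-1\bigr)\qquad(p\in P).
\end{equation}

\subsection{Homogeneous coordinates}
Let $V\subset N$ be any finite set of primitive vectors spanning $N_\R$, so that $M$ embeds in $\Z^V$. The ring $\C[x_v: v\in V]$ is graded by $G=\Z^V/M$, and $[h]\in G$ denotes the class of a homogeneous polynomial $h$. Let $U_V\subset\C^V$ be the set of points with at most one vanishing coordinate. The group $H=\operatorname{Hom}(G,\C^*)$ acts freely on $U_V$. The quotient $Z_V$ is the toric variety whose fan consists of the rays through $V$. We homogenize $f_i$ by replacing $t^a$ with $\prod_v x_v^{\ell_v(a)}$.

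Unless we say otherwise, $V$ is the set of rays of a curve system. Then $C\subset Z_V$, and we write $\widehat C\subset U_V$ for its preimage. We identify $\Z^V$ with the group of divisors on $C$ which are supported on the punctures and are constant on each type. The degree of divisors descends to $G$. Put
\[
\rho=\rk G=|V|-n,\qquad G^0=\ker(\deg\colon G\otimes\Q\to\Q),
\]
so that $\dim G^0=\rho-1$.

\begin{lemma}\label{le:recognize}
Let $V\subset N$ be a finite set of primitive vectors spanning $N_\R$, and let $f_1,\dots,f_{n-1}$ be homogeneous polynomials in the $x_v$. Suppose that their zero scheme in $Z_V$ has a connected component $C$ which is a smooth complete curve and which meets every divisor $\{x_v=0\}$, always transversally. Then the $f_i$ are the homogenized equations of a curve system with curve $C$ and rays $V$.
\end{lemma}
\begin{proof}
At a point of $C\cap\{x_v=0\}$ the differentials $df_1,\dots,df_{n-1},dx_v$ are independent. So no $f_i$ is divisible by a variable, and $f_i$ is the homogenization of a Laurent polynomial. The latter is not a monomial, since $C$ meets $T$. Choose $Z$ containing $Z_V$. The component $C$ persists under a small general change of the coefficients, and every $t^u$ with $u\ne0$ has a zero or a pole on the deformed component. If $\delta(J)\leq 0$ for some $J\neq\emptyset$, the monomials in $M_J\neq0$ would be constant on it. So the tuple is essential. The zero scheme in $Z$ is then connected, and hence it equals $C$.
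\end{proof}

\subsection{Subsystems}
A \emph{subsystem} of a curve system is a set $J\subset[n-1]$ together with a saturated sublattice $M'\supset M_J$ of rank $|J|+1$. Thus either $\delta(J)=1$ and $M'=M_J$, or $J=\emptyset$ and $M'$ has rank one. The \emph{degree} of the subsystem is the mixed volume of the images of the $P_i$, $i\notin J$, in $M/M'$. The whole system counts as a subsystem of degree one.

\begin{lemma}\label{le:sub}
The equations $f_j$, $j\in J$, form a curve system in $M'$. If $C'$ is its curve, the projection $\pi\colon C\to C'$ is surjective, and its degree is the degree of the subsystem. If a ray $v$ does not vanish on $M'$, then $v|_{M'}=ev'$ for a ray $v'$ of the subsystem and an integer $e\geq1$. In this case $\pi$ maps the punctures of type $v$ onto those of type $v'$, with ramification index $e$ and with fibers of equal size.
\end{lemma}
\begin{proof}
Choose compactifications with a toric morphism $Z\to Z'$. The logarithmic Jacobian matrix of the $f_j$, $j\in J$, has full rank along $C$, hence along the image of $C$. This image is a curve, so it is a connected component of the zero scheme in $Z'$, and thus all of it. To find the degree of $\pi$, compare the degrees of $t^u$ on $C$ and $C'$ for $0\ne u\in M'$ by the product formula for mixed volumes.

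Only the surjectivity on types and the size of the fibers remain to be checked. The pairs consisting of a nondegenerate system and a puncture of type $v$ form an open subset of a vector bundle over a torus orbit. They are therefore a connected finite \'etale cover of the space of nondegenerate systems. The same is true for $v'$. A morphism between two such covers is surjective of constant degree.
\end{proof}

Pulling back divisors along $\pi$ gives maps $G'\to G$ and $G'^{\,0}\to G^0$. Each homogeneous coordinate of the subsystem pulls back to a monomial, and its homogenized equations pull back to those of the system.

\subsection{Lattice polytopes}
The \emph{Fine interior} of a lattice polytope $Q\subset M_\R$ is
\[
\FF(Q)=\{p\in Q:\ \ell_v(p)\geq1\text{ for all }v\in N\setminus\{0\}\}
\]
(see \cite{Ba}). We will use two known classifications. Let $\Delta_2$ be the standard triangle.

\begin{prop}[{see \cite[Theorem 2.5]{BN}}]\label{pr:hollow}
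A lattice polygon without interior lattice points has lattice width one or is equivalent to $2\Delta_2$.
\end{prop}

\begin{prop}[{Esterov and Gusev \cite[Theorem 2]{EG}}]\label{pr:EG}
Let $Q_1,\dots,Q_r\subset\R^r$ be lattice polytopes of mixed volume one such that $\dim\sum_{i\in I}Q_i>|I|$ for all $\emptyset\neq I\subsetneq[r]$. Then they are translates of faces of a single unimodular simplex.
\end{prop}

\section{Eliminations which preserve the curve}\label{se:elim}

\subsection{The three eliminations}
If a proper subsystem has degree one, we call the remaining equations a \emph{linear block}. By Proposition \ref{pr:EG}, such a block is a sequence of linear systems which express the other variables as rational functions on $C'$. Whether a linear block exists depends only on the polytopes.

A second kind of linearity is visible in homogeneous coordinates. Suppose that $r\geq1$ of the equations, indexed by $\Lambda$, are written as
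\begin{equation}\label{eq:cramer}
f_i=a_{i0}y_0+\dots+a_{ir}y_r\qquad(i\in\Lambda),
\end{equation}
where the $y_l$ are monomials and $a_{il}$ is a polynomial of class $[f_i]-[y_l]$. Let $m_0,\dots,m_r$ be the signed maximal minors of the matrix $(a_{il})$. If neither the $y_l$ nor the $m_l$ have a common zero on $\widehat C$, we call
\[
\sigma=\sum_{i\in\Lambda}[f_i]-\sum_{l=0}^r[y_l]\in G
\]
a \emph{Cramer class}. By Cramer's rule there is then a nowhere vanishing function $\varphi$ of class $\sigma$ on $\widehat C$ with $m_l=\varphi y_l$ for all $l$. In particular $\deg\sigma=0$. A Cramer class of a subsystem pulls back to a Cramer class.

\begin{defini}
The \emph{eliminations} of a curve system are the following operations.
\begin{enumerate}
\item[(E1)] Delete a linear block.
\item[(E2)] If a homogenized equation contains a term $cx_v$ with $c\in\C^*$, solve it for $x_v$ and substitute into the other equations.
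\item[(E3)] If \eqref{eq:cramer} gives a Cramer class $\sigma$ of infinite order, replace these $r$ equations by the $r+1$ equations $y_l=m_l$, and replace $G$ by $G/\Z\sigma$.
\end{enumerate}
A curve system is \emph{reduced} if no elimination applies to it.
\end{defini}

\begin{prop}\label{pr:moves}
Each elimination produces a curve system with an isomorphic curve. Every sequence of eliminations is finite.
\end{prop}
\begin{proof}
For (E1) the first assertion is Lemma \ref{le:sub}.

For (E2) write $f_i=cx_v+h$. All variables have positive degree on $C$, so $h$ does not involve $x_v$. Put $M'=v^\perp$, and let $w\neq v$ be a ray. Since $h$ is nonzero at a puncture of type $w$, it has a monomial not divisible by $x_w$. Dividing $x_v$ by this monomial gives $u_w\in M$ with
\[
\langle u_w,v\rangle=1,\qquad\langle u_w,w\rangle=0,\qquad \langle u_w,w'\rangle\leq0\quad\text{for all rays }w'\neq v .
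\]
As $M=M'\oplus\Z u_w$, the restriction of $w$ to $M'$ is primitive. If $w$ and $w'$ have the same restriction, then $w-w'=kv$, and pairing with $u_w$ and $u_{w'}$ gives $k\geq0$ and $k\leq 0$. So $V\setminus\{v\}$ restricts to a spanning set $V'$ of distinct primitive vectors. Its grading group is again $G$, because $[x_v]=[h]$. Forgetting $x_v$ identifies $\widehat C$ equivariantly with an open subscheme of the new zero scheme in $U_{V'}$. Since $C$ is complete, it is a connected component of the new zero scheme in $Z_{V'}$, and Lemma \ref{le:recognize} applies.

For (E3) the new lattice is the preimage of $\Z\sigma$ in $\Z^V$. It has rank $n+1$ and contains $M$, so the coordinate functionals on it are distinct and primitive. The new equations imply the old ones, since $\sum_l a_{il}m_l=0$. On $\widehat C$ they read $(1-\varphi)y_l=0$, so they cut out the subscheme $\{\varphi=1\}$. The character $\sigma\colon H\to\C^*$ is surjective, and therefore this subscheme is a torsor over $C$ under $\ker\sigma$. Again Lemma \ref{le:recognize} applies.

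Finally, (E1) lowers the number of punctures by \eqref{eq:genus}, and (E2) lowers it by $\mu_v$. The operation (E3) preserves this number and lowers $\rho$, which is always positive.
\end{proof}

\begin{example}\label{ex:chain}
Take variables $s,t_0,\dots,t_k$ with $k\geq2$. For $j=1,\dots,k$ impose a general equation of bidegree $(1,1)$ in $t_{j-1},t_j$. Add a general equation of degrees $(1,1,g+1)$ in $t_k,t_0,s$. The curve has genus $g$ for every $k$, and for $g\geq1$ neither (E1) nor (E2) applies. If $t_j=y_1/y_0$, the $j$-th equation reads $ay_0+by_1=0$. Now (E3) replaces it by $y_0=b$ and $y_1=-a$, and two applications of (E2) remove $t_j$. One ends with a curve of bidegree $(2,g+1)$ in $\PP^1\times\PP^1$.
\end{example}

\subsection{The rays of a linear block}
A subsystem may have a linear block which cannot be deleted from the whole system, as in Example \ref{ex:chain}. The next lemma relates such blocks to (E3).

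\begin{lemma}\label{le:block}
Let $\Lambda$ be a linear block with as few equations as possible, and let $G'$ be the grading group of the remaining subsystem. Then $G^0$ is spanned by the image of $G'^{\,0}$ and at most one Cramer class.
\end{lemma}
\begin{proof}
Let $r=|\Lambda|$ and let $\bar P_i$ be the image of $P_i$ in $M/M'$. For $\emptyset\ne I\subsetneq\Lambda$ we have $\dim\bar P_I>|I|$, since otherwise $\Lambda\setminus I$ would be a linear block by the product formula. By Proposition \ref{pr:EG} we can split $M=M'\oplus\Z^r$ so that, up to monomial factors,
\[
f_i=\sum_{l\in A_i}b_{il}\,t_l\qquad(i\in\Lambda).
\]
Here $t_0=1$, the $t_1,\dots,t_r$ are the coordinates belonging to $\Z^r$, $A_i\subset\{0,\dots,r\}$, and $0\ne b_{il}\in\C[M']$. Let $\eta_0,\dots,\eta_r\in M'^\perp$ be the primitive inner facet normals of the standard simplex, with $\eta_l$ belonging to the facet opposite to vertex $l$.

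Call a ray, and the punctures of its type, \emph{new} if the ray vanishes on $M'$. We claim that every new ray is one of the $\eta_l$. The logarithmic Jacobian matrix gives an exact sequence
\[
0\to T_C(-\log)\to N\otimes\OO_C\to\bigoplus_i L_i|_C\to0,
\]
which maps to the corresponding sequence of $C'\cong C$. The map on the left terms vanishes exactly at the new punctures, and to first order. By the snake lemma the same holds for the section
\[
\operatorname{Jac}=t_1\cdots t_r\det(b_{il})_{i\in\Lambda,\ 1\le l\le r}
\]
of $\bigotimes_{i\in\Lambda}L_i|_C$. Write a new ray as $\sum\nu_l\eta_l$ with integers $\nu_l\geq0$ of minimum zero. By symmetry assume $\nu_0=0$. The $b_{il}$ are regular at a puncture of this type, so
\[
1\ \geq\ \sum_l\nu_l-\sum_{i\in\Lambda}\min_{l\in A_i}\nu_l\ =\ \sum_{k\geq1}\bigl(|S_k|-|I_k|\bigr),
\]
where $S_k=\{l:\nu_l\geq k\}$ and $I_k=\{i\in\Lambda:A_i\subset S_k\}$. If $I_k\neq\emptyset$, then $\dim\bar P_{I_k}\leq|S_k|-1<r$. Hence $I_k\neq\Lambda$ and $|S_k|-|I_k|\geq2$. So all $I_k$ are empty and $\sum\nu_l=1$, as claimed.

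By Lemma \ref{le:sub}, the other rays correspond bijectively to the rays of $C'$. So the cokernel of $G'\to G$ has the same rank as the space of linear relations among the new rays. This rank is zero unless all of $\eta_0,\dots,\eta_r$ are rays, and then it is one. In the latter case let $y_0,\dots,y_r$ be their variables. The block has the form \eqref{eq:cramer}, and $\operatorname{Jac}=\pm m_0y_1\cdots y_r$ has the same divisor as $y_0y_1\cdots y_r$. So $m_0/y_0$ is a unit on $\widehat C$ and $\sigma$ is a Cramer class. Its total degree in $y_0,\dots,y_r$ is $-1$, so it spans the cokernel over $\Q$.
\end{proof}

\section{The systems of a given genus}\label{se:main}

\subsection{The finiteness theorem}
By Proposition \ref{pr:moves}, every curve system can be brought to reduced form without changing its curve.

\begin{theorem}\label{th:main}
For every $g\geq0$, only finitely many tuples of lattice polytopes occur as the Newton polytopes of a reduced curve system of genus $g$. For $g=0$ these are the empty tuple and $2\Delta_2$. For $g\geq1$ they satisfy
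\[
n\leq10g^3\qquad\text{and}\qquad \mv_n(P_1,\dots,P_{n-1},P_i)\leq4g+5\quad\text{for all }i .
\]
\end{theorem}

\begin{remark}
We do not claim that the cubic bound is optimal. Any such bound is at least $2g+1$. To see this, let $M\subset\Z^{2g+2}$ consist of the vectors with sum zero whose coordinates all have the same parity, and take $2g$ general linear combinations of $x_1^2,\dots,x_{2g+2}^2$. This system defines a double cover of $\PP^1$ with $2g+2$ branch points. For $g\ge1$ it is reduced, since its polytopes are full-dimensional, it has no linear terms, and $\rho=1$.
\end{remark}

\begin{cor}\label{cor:moduli}
For $g\geq2$, the curves defined by curve systems in any number of variables form a finite union of unirational constructible subsets of the moduli space $\mathcal M_g$. For $g\geq24$ they all lie in one proper Zariski closed subset.
\end{cor}
\begin{proof}
For each tuple in Theorem \ref{th:main}, the nondegenerate systems form an open subset of an affine space, which maps to $\mathcal M_g$. For $g\geq24$ the space $\mathcal M_g$ is of general type \cite{EH}, so none of these finitely many maps is dominant.
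\end{proof}

The rest of the paper proves Theorem \ref{th:main}. The following lemma separates the two cases.

\begin{lemma}\label{le:Fine}
Suppose that a curve system has no linear block. Then the image of $P$ in $M/M'$ has nonempty Fine interior for every saturated sublattice $M'\neq0$. Moreover, $\FF(P)=\emptyset$ if and only if $g=0$.
\end{lemma}
\begin{proof}
If $\FF(P)\neq\emptyset$, then $g\geq1$ by \eqref{eq:genus}. Now let $M'$ be a maximal saturated sublattice for which the image $\bar P$ in $\bar M=M/M'$ has empty Fine interior, if there is one. Then $M'\ne M$. We have to show that $M'=0$ and $g=0$. Let $\Lambda$ be the set of those $i$ for which $\bar P_i$ is not a point.

Suppose that $\bar P_I$ has a lattice point $q$ in its relative interior, for some $\emptyset\neq I\subset\Lambda$. By maximality, the image of $\bar P_{\Lambda\setminus I}$ in $\bar M/\bar M_I$ has a point in its Fine interior. Lift it to $q'\in\bar P_{\Lambda\setminus I}$. A nonzero integral functional $v$ on $\bar M$ has $\ell_v(q)\geq1$ if it is nonconstant on $\bar P_I$, and $\ell_v(q')\geq1$ otherwise. So $q+q'\in\FF(\bar P)$, a contradiction.

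By \eqref{eq:chi}, the zero scheme $X$ of general equations with Newton polytopes $\bar P_i$, $i\in\Lambda$, therefore has $\chi(\OO_X)=1$. If $M'=0$, this says that $g=0$. If $M'\neq0$, at most $\rk M'-1$ of the $P_i$ are parallel to $M'$, so $|\Lambda|\geq\rk\bar M$. As $X\neq\emptyset$, equality holds and $X$ is one point. Then $\Lambda$ is a linear block, which was excluded.
\end{proof}

\subsection{The rational case of Theorem \ref{th:main}}
A curve system is of \emph{conic type} if there are $\alpha,\beta\geq0$ such that it consists of $\alpha$ forms of degree one and $\beta+1$ forms of degree two on the torus of the weighted projective space $\PP(1^{\alpha+3},2^{\beta})$. The forms may be sparse. Equivalently, in a suitable basis and after translation, $\alpha$ of the polytopes lie in $\operatorname{conv}\{0,e_1,\dots,e_{\alpha+2}\}$ and the others lie in
\[
\operatorname{conv}\{0,2e_1,\dots,2e_{\alpha+2},e_{\alpha+3},\dots,e_n\}.
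\]

\begin{theorem}\label{th:rational}
A curve system has genus zero if and only if some monomial has degree one on its curve, or it has a subsystem of degree one which is of conic type. A system of genus zero without linear block has $\rho=1$.
\end{theorem}

\begin{proof}
Consider a system of conic type. The variables of weight two enter linearly, with a constant $(\beta+1)\times\beta$ matrix of coefficients. This matrix has rank $\beta$, since otherwise $C$ would be a line in the direction of its kernel, and ratios of variables of weight one would be constant on $C$. Solving for the variables of weight two and using the linear forms, we identify $C\cap T$ with an open subset of a plane conic. So the condition is sufficient.

For the converse and the last assertion we may assume that there is no linear block and that $n\geq2$. We show that the system is of conic type with $\rho=1$. Both properties depend only on the polytopes, so we take general coefficients.

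\smallskip
\emph{Step 1: a weighted grading.} Let $\tau$ be the maximum on $P$ of the function $\inf_{v\in N\setminus\{0\}}\ell_v$, attained at $p$. This function vanishes on the boundary. In the interior it is positive and is locally the minimum of finitely many $\ell_v$. Hence $0$ lies in the convex hull of the vectors $v$ with $\ell_v(p)=\tau$, and these are primitive. By Lemma \ref{le:Fine} we have $0<\tau<1$. Choose a minimal set $S$ of such vectors with a relation $\sum_{s\in S}w_ss=0$, where all $w_s>0$. The function $\sum w_s\ell_s$ is constant on $P$, with value $\tau\sum w_s$. So the image of $P$ in $M/S^\perp$ has empty Fine interior. By Lemma \ref{le:Fine}, $S$ spans $N_\R$, and $|S|=n+1$ by minimality.

Homogenize the equations with respect to $S$ and give $x_s$ the weight $w_s$. Then $f_i$ has a weighted degree $\omega_i>0$, and
\begin{equation}\label{eq:fano}
\sum_i\omega_i=\tau\sum_sw_s<\sum_sw_s .
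\end{equation}

\smallskip
\emph{Step 2: linear terms.} Write $p=\sum p_i$, and write $p_i$ as a convex combination of the vertices of $P_i$. Let $\theta_{is}$ be the coefficient of the vertex whose monomial is $x_s$, or zero if there is none. Then $\sum_s\theta_{is}\leq1$ and $\sum_i\theta_{is}\leq\ell_s(p)<1$. Every other monomial is a product of at least two variables, so
\[
n+1>\sum_s\ell_s(p)\geq2(n-1)-\sum_{i,s}\theta_{is}.
\]
Thus $\sum\theta_{is}>n-3$. By K\H{o}nig's theorem, the pairs $(i,s)$ with $\theta_{is}>0$ contain a matching of size $n-2$. Renumber the equations and rename the variables $y_1,\dots,y_{n-2},z_0,z_1,z_2$ so that $y_i$ is a vertex monomial of $f_i$. If $w_0,w_1,w_2$ are the weights of the $z_j$, then \eqref{eq:fano} becomes
\begin{equation}\label{eq:fano2}
\omega_{n-1}<w_0+w_1+w_2 .
\end{equation}

An equation of weighted degree $\omega$ involves only variables of weight at most $\omega$, and those of weight $\omega$ enter with constant coefficients. Since the coefficients are general, the first $n-2$ equations can be solved in order of increasing weight. This gives $y_i=h_i(z)$ with homogeneous polynomials $h_i$, which are nonzero because $C$ meets $T$. Substitution into $f_{n-1}$ gives a polynomial $\Phi(z)$. Let $M_0\subset M$ be the rank two lattice of monomials which involve only $z_0,z_1,z_2$. The quotients of each $y_i$ by one monomial of $h_i$ complete a basis of $M_0$ to a basis of $M$. So $C\cap T$ is an open subset of $\{\Phi=0\}$ in the torus of $M_0$, and $\Z^S/M=\Z^3/M_0$.

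\smallskip
\emph{Step 3: the plane curve.} By \eqref{eq:fano2}, no monomial of weight $\omega_{n-1}$ is divisible by $z_0z_1z_2$. So the Newton polygon of $\Phi$ has no interior lattice point. If its lattice width were at most one, then $\Phi$ would be $b_1(t)t'+b_0(t)$ in suitable monomials $t,t'$. As $t$ is nonconstant on $C$, it would have degree one, and the whole system would be a linear block. By Proposition \ref{pr:hollow} the polygon is $2\Delta_2$.

Hence $\Phi$ is a monomial times a quadratic form in three monomials $\xi_0,\xi_1,\xi_2$ in the $z_j$, where $\xi_1/\xi_0$ and $\xi_2/\xi_0$ form a basis of $M_0$. Their common weight $\kappa$ satisfies $2\kappa<w_0+w_1+w_2$. Their exponent vectors are linearly independent, so we can number them such that $z_j$ divides $\xi_j$. Then $w_j\leq\kappa$ for all $j$, and so no $\xi_j$ involves two different variables. Thus $\xi_j=z_j^{a_j}$ with $\sum1/a_j>2$, and we may assume
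\[
(\xi_0,\xi_1,\xi_2)=(z_0,z_1,z_2^a),\qquad(w_0,w_1,w_2)=(a,a,1),\qquad\omega_{n-1}=2a .
\]
The weight now identifies $\Z^S/M$ with $\Z$. So all $w_s$ are integers, $N=\Z^S/\Z w$, and $\sum\omega_i-\sum w_s=-1$.

\smallskip
\emph{Step 4: the rays.} Write each ray as $v=\sum_sc_s(v)\,s$ with rational $c_s(v)\geq0$ of minimum zero. Assign the order $c_s(v)$ to $x_s$, and let $o_i(v)\geq0$ be the least order of a monomial of $f_i$. Then $\tau\leq\ell_v(p)=\tau\sum_sc_s(v)-\sum_io_i(v)$, whence
\begin{equation}\label{eq:disc}
\varepsilon(v):=\sum_sc_s(v)-\sum_io_i(v)-1\ \geq\ \Bigl(\frac1\tau-1\Bigr)\sum_io_i(v)\ \geq\ 0 .
\end{equation}
Since $\sum\mu_vv=0$, there is a $\lambda$ with $\sum_v\mu_vc_s(v)=\lambda w_s$ for all $s$. By \eqref{eq:deg} we have $d_i=\lambda\omega_i-\sum_v\mu_vo_i(v)$, and \eqref{eq:genus} turns into
\[
-2=-\lambda+\sum_v\mu_v\,\varepsilon(v).
\]
On the other hand, the identities $y_i=h_i(z)$ show that for every ray one of the $z_j$ has order zero. Hence the pull-back of $\OO(1)$ under $(\xi_0:\xi_1:\xi_2)\colon C\to\PP^2$ has degree $\lambda a$. This map is birational onto a component of a conic, so $\lambda a\leq2$.

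It follows that $a=1$, $\lambda=2$ and $\varepsilon(v)=0$ for all rays. By \eqref{eq:disc}, all $o_i(v)$ vanish and $\sum_sc_s(v)=1$. The vector $c(v)$ differs from an integer vector by a multiple of $w$, and it vanishes in a coordinate of weight one. So it is integral, and $v\in S$. As $|V|\ge n+1$, we get $V=S$ and $\rho=1$.

Suppose finally that the largest weight exceeds two. The variables of this weight then occur only in the equations matched to them. The other equations form a subsystem whose lattice contains $M_0$ and which therefore has degree one. This contradicts our assumption. So all weights are one or two, and the system is of conic type.
\end{proof}

For a reduced system of genus zero with $n\ge2$, the proof shows that $V=S$ and that $n-2$ equations have a variable as a vertex monomial. As (E2) does not apply, $n=2$ and $P_1$ is equivalent to $2\Delta_2$. This proves Theorem \ref{th:main} for $g=0$.

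\subsection{A mixed Scott inequality}\label{se:Scott}

\begin{theorem}\label{th:Scott}
A curve system of genus $g\geq1$ without linear block satisfies
\[
\mv_n(P_1,\dots,P_{n-1},P_i)\leq4g+5\qquad\text{for all }i .
\]
For fixed $n$ and $g$, only finitely many tuples of Newton polytopes occur for such systems.
\end{theorem}

\begin{remark}
If all $P_i$ are full-dimensional and $g\geq1$, there is automatically no linear block. For $n=2$ we recover Scott's inequality, which is sharp for $3\Delta_2$.
\end{remark}

\begin{proof}
Take general coefficients and fix $i$. The equations $f_j$, $j\neq i$, define a smooth connected surface $Y\subset Z$ whose boundary $Y\setminus T$ has simple normal crossings. The curve $C\subset Y$ is nef, with $C^2=d_i>0$. By Lemma \ref{le:Fine} there is a point $p\in\FF(P)$. If $D_v$ runs through the toric divisors of $Z$, then $K_Y+C$ is numerically equivalent to the effective real divisor
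\[
E=\sum_v\bigl(\ell_v(p)-1\bigr)D_v|_Y .
\]
Contract $(-1)$-curves disjoint from $C$ as long as possible, and call the resulting surface $\bar Y$. Each contracted curve is negative on $K+C$, so it is a component of the image of $E$. Thus \emph{$Y\to\bar Y$ contracts only boundary curves}.

The divisor $K_{\bar Y}+C$ is nef. Indeed, a curve $\Gamma$ on which it is negative has $\Gamma^2<0$ and $K_{\bar Y}\cdot\Gamma<-C\cdot\Gamma\leq0$, so it is a $(-1)$-curve disjoint from $C$. From $(K_{\bar Y}+C)^2\geq0$ and $(K_{\bar Y}+C)\cdot C=2g-2$ we get
\begin{equation}\label{eq:K2}
K_{\bar Y}^2\geq d_i-4g+4 .
\end{equation}
If $d_i>2g-2$, then $K_{\bar Y}\cdot C<0$. In this case $\bar Y$ is birationally ruled, so $K_{\bar Y}^2\leq9$ (see \cite{BHPV} for the facts on surfaces). In either case $d_i\leq4g+5$.

Now fix $n$ and $g$. We have $|V|\leq\sum\mu_v\leq\sum d_i$, and by \eqref{eq:deg} every exponent in the homogenized $f_i$ is at most $d_i$. This leaves finitely many possibilities for the sets of exponent vectors in $\Z^V$. The differences of exponent vectors within each equation generate a subgroup of finite index in $M$. So $M$ lies between this subgroup and its saturation in $\Z^V$, and there are finitely many choices for $M$ as well.
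\end{proof}

\begin{cor}\label{cor:index}
Every curve system of genus one has a ray with $\mu_v\leq4$. If its coefficients lie in a field $k\subset\C$, its curve has a $k$-rational divisor of degree between one and four.
\end{cor}
\begin{proof}
By Lemma \ref{le:sub}, the numbers $\mu_{v'}$ of a subsystem of degree one occur among the $\mu_v$. So we may assume that there is no linear block. If all $\mu_v\geq5$, then $d_i\leq9$ forces every monomial of every $f_i$ to be a single variable. For $p\in\FF(P)$ this gives $|V|\leq\sum_{v\in V}\ell_v(p)=n-1$, which is impossible. The punctures of a given type form a $k$-rational divisor.
\end{proof}

Genus one fibrations whose smallest multisection has degree five are constructed in \cite{KSS} from Pfaffians and Grassmannians, and it is remarked there that toric constructions are not available. Corollary \ref{cor:index} confirms this, in every codimension, for generic fibers given by curve systems.

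\subsection{The positive genus case of Theorem \ref{th:main}}
It remains to bound $n$. We first bound $\rho$, by comparing $G$ with the cohomology of $\bar Y$.

Keep the hypotheses and notation of Section \ref{se:Scott}, and put $J=[n-1]\setminus\{i\}$. Let $J_1,\dots,J_k$ be the maximal subsets of $J$ with $\delta=1$. They are pairwise disjoint, since $\delta$ is submodular and is positive on nonempty sets. Let $\pi_\alpha\colon C\to C_\alpha$ be the corresponding subsystems, with genera $g_\alpha$ and grading groups $G_\alpha$. We also write $\pi_\alpha$ for the projection $Y\cap T\to C_\alpha$. Let $\Omega(X)$ denote the space of $1$-forms on $X$ with logarithmic poles along the boundary. We regard $M_\C$ as a space of such forms by $u\mapsto dt^u/t^u$.

\begin{lemma}\label{le:forms}
Pulling back forms gives an isomorphism
\[
\bigoplus_\alpha\Omega(C_\alpha)/(M_{J_\alpha})_\C\ \cong\ \Omega(Y)/M_\C .
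\]
\end{lemma}
\begin{proof}
For $I\subset J$ let $X_I\subset Z$ be the zero scheme of the $f_j$, $j\in I$. If $f_j=\sum c_at^a$, then $\sum c_a\,a\otimes t^a$ defines a map $L_j^{-1}\to M\otimes\OO_Z$. Let $\KK_I$ be the tensor product of the complex
\[
\bigoplus_{j\in I}L_j^{-1}\longrightarrow M\otimes\OO_Z,
\]
placed in degrees $-1$ and $0$, with the Koszul complex of the $f_j$, $j\in I$. By the logarithmic conormal sequence, $\KK_I$ is a resolution of $\Omega^1_{X_I}(\log)$. For $I'\subset I$ the inclusion $\KK_{I'}\subset\KK_I$ induces the restriction of forms. Since $\KK_\emptyset=M\otimes\OO_Z$ has no higher cohomology,
\[
\mathbb H^0(\KK_I/\KK_\emptyset)=\Omega(X_I)/M_\C .
\]
A line bundle summand of $\KK_J$ which involves exactly the indices in $I\neq\emptyset$ has the form $L_Q^{-1}$ with $\dim Q=\dim P_I$. It sits in degree $-|I|$ or $-|I|-1$. By \eqref{eq:vanish} it contributes to hypercohomology only in degrees at least $\delta(I)-1$. The cokernel of the inclusion
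\[
\bigoplus_\alpha\KK_{J_\alpha}/\KK_\emptyset\longrightarrow\KK_J/\KK_\emptyset
\]
consists of summands with $\delta(I)\geq2$, so it has no hypercohomology in degrees $\leq0$. The inclusion is therefore an isomorphism on $\mathbb H^0$. Finally, $X_{J_\alpha}\cap T$ is the product of the punctured curve $C_\alpha$ with a torus, so $\Omega(X_{J_\alpha})/M_\C=\Omega(C_\alpha)/(M_{J_\alpha})_\C$.
\end{proof}

\begin{lemma}\label{le:step}
We have $\sum_\alpha g_\alpha\leq g$, and $g_\alpha\leq g-1$ for every $\alpha$. The images of the spaces $G_\alpha^0$ span a subspace of codimension at most $5g^2-g+3$ in $G^0$.
\end{lemma}
\begin{proof}
A nonzero element of $(M_{J_\alpha})_\C$ has a pole on $C_\alpha$. So by Lemma \ref{le:forms} the holomorphic forms of the curves $C_\alpha$ pull back to independent holomorphic forms on $Y$. Since $C$ is nef and big, $H^1(Y,\OO(-C))=0$. Therefore $\sum g_\alpha\leq q(Y)\leq g$, where $q$ is the irregularity. If $g_\alpha=g\geq2$, then $\pi_\alpha$ has degree one by Hurwitz's formula, and there is a linear block. If $g=1$, the nef divisor $K_{\bar Y}+C$ is orthogonal to $C$, so it is numerically trivial by the Hodge index theorem. Then $-K_{\bar Y}$ is nef and big, so $q(Y)=0$ and all $g_\alpha$ vanish.

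Consider the linear map $\Q^V\to H^2(\bar Y,\Q)$ which sends $c$ to the class of the push-forward of $\sum_{v\in V}c_vD_v|_Y$. Its kernel has codimension at most $h^{1,1}(\bar Y)$. Let $c$ be in the kernel, and pull the corresponding divisor back from $\bar Y$ to $Y$. Only boundary curves disjoint from $C$ were contracted. So we obtain a cohomologically trivial boundary divisor on $Y$ whose restriction to $C$ is $c$. By the residue sequence it is the residue of a form in $\Omega(Y)$. Applying Lemma \ref{le:forms} and restricting to $C$, we find
\[
c=u+\sum_\alpha\pi_\alpha^*c_\alpha .
\]
Here $u\in M_\C$, and $c_\alpha$ is a complex divisor of degree zero on the punctures of $C_\alpha$. Now average all coefficients over the punctures of each type. This fixes $c$ and $u$, and it commutes with $\pi_\alpha^*$ by Lemma \ref{le:sub}. So we may assume that each $c_\alpha$ is constant on types. Then the class of $c$ lies in the span of the images of the $G^0_\alpha$. Hence this span has codimension at most $h^{1,1}(\bar Y)$ in $G\otimes\Q$, and at most $h^{1,1}(\bar Y)-1$ in $G^0$.

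It remains to estimate $h^{1,1}(\bar Y)$. As $L_i|_C$ is basepoint-free of positive degree and $g\geq1$, we have $d_i\geq2$. Filter the holomorphic $2$-forms on $\bar Y$ by their order along $C$. By Clifford's theorem,
\[
p_g(\bar Y)\leq\sum_{j\geq1}h^0(C,K_C\otimes L_i^{-j})\leq\sum_{j=1}^{g}(g-j)=\frac{g(g-1)}2 .
\]
Noether's formula and \eqref{eq:K2} now give
\[
h^{1,1}(\bar Y)=10-8q+10p_g-K_{\bar Y}^2\leq5g^2-g+4 . \qedhere
\]
\end{proof}

The conclusions of Lemma \ref{le:step} depend only on the polytopes, so they hold for all nondegenerate coefficients. We now drop the assumptions on linear blocks and on the genus.

\begin{prop}\label{pr:rho}
For every curve system of genus $g$, the Cramer classes span a subspace of codimension at most $7g^3$ in $G^0$.
\end{prop}
\begin{proof}
We use induction on $n$, recalling that Cramer classes pull back to Cramer classes. If there is a linear block, the claim follows from Lemma \ref{le:block}. Suppose there is none. If $g=0$, then $G^0=0$ by Theorem \ref{th:rational}. If $g\geq1$, then by Lemma \ref{le:step} and induction the codimension is at most
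\[
5g^2-g+3+7\sum_\alpha g_\alpha^3\ \leq\ 5g^2-g+3+7g(g-1)^2 .
\]
The right hand side equals $7g^3-3(g-1)(3g+1)\le 7g^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $g\geq1$]
Consider a reduced system. Since (E3) does not apply, all Cramer classes are torsion, and Proposition \ref{pr:rho} gives $\rho\leq7g^3+1$. Since (E1) does not apply, there is a point $p=\sum p_i\in\FF(P)$. All terms in the last sum of \eqref{eq:genus} are then nonnegative, so
\[
\sum_{v\in V}\ell_v(p)\leq|V|+2g-2=n+\rho+2g-2 .
\]
Since (E2) does not apply, every vertex monomial of every $f_i$ is a product of at least two variables. So $\sum_{v\in V}\ell_v(p_i)\geq2$ for all $i$, and the left hand side is at least $2(n-1)$. Altogether
\[
n\leq\rho+2g\leq7g^3+2g+1\leq10g^3 .
\]
The bound on the mixed volumes and the finiteness now follow from Theorem \ref{th:Scott}.
\end{proof}

\end{document}
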